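# A positive rule for the q,t-Kostka polynomials of Durfee size at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliszewski and Morse expand the modified Macdonald polynomial $\tilde H_\mu$ in monomials using cocharge and betrayal, and in Schur functions when $q=0$ or $q=1$. We give a subtraction-free rule for the coefficient of $s_\lambda$, with $q$ and $t$ both generic, for every $\mu$ and every $\lambda$ that contains no $3\times3$ square. The rule holds for all LLT polynomials indexed by ribbons, and it places these coefficients in #P.

## 1. Introduction

### Known results

The main theorem of [KM] is
$$\tilde H_\mu(x;q,t)=\sum_T q^{\mathrm{betrayal}(T)}t^{\mathrm{cocharge}(T)}x^{\mathrm{shape}(T)},\tag{1}$$
summed over colored tabloids of weight $\mu$. It is bijectively equivalent to the formula of [HHL]. The problem behind it is to find a positive rule for the coefficients in $\tilde H_\mu=\sum_\lambda\tilde K_{\lambda\mu}(q,t)s_\lambda$, which lie in $\mathbb N[q,t]$ by [H]. For generic $q,t$, the best rules I know of are the following.

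* **All $\lambda$, special $\mu$.** Rules exist for hooks [S], two columns [F], three columns [B], $\mu_2\le2$ [A], and the conjugate shapes.
* **All $\mu$, special $\lambda$.** Rules exist for hooks [M], and for $\lambda=(a,2)$ or $(2,2,1^a)$ by combining [L] with [HHL]. Positivity for $\lambda=(a,2,1^b)$, $(a,3,1^b)$ and their conjugates was also known before [H]; see [GR, Z].

LLT polynomials are Schur positive [GH], but a general positive rule is open even in the unicellular case [KO, §6].

We treat **all $\mu$ and all $\lambda$ with $\lambda_3\le2$**. To my knowledge this is new already for general two-row $\lambda$. Shapes $\lambda\supseteq(3,3,3)$ are not covered, and our $q$-statistic is defined by an algorithm rather than a closed formula.

### The new result

Call the integers *sites*. A *ribbon* is a sequence $X=(X_a,\dots,X_b)$ with $X_b=0$ and all other entries in $\{+,-\}$. Write $\mathrm{st}X=a$ and $\mathrm{end}X=b$. A *filling* of $X$ is a word $w_a\cdots w_b$ of positive integers with $w_c\le w_{c+1}$ if $X_c=+$, and $w_c>w_{c+1}$ if $X_c=-$.

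For a tuple $\mathbf X$ of ribbons, let $G_{\mathbf X}=\sum q^{\mathrm{inv}(w)}x^w$, summed over tuples $w=(w^1,\dots,w^k)$ of fillings, where
$$\mathrm{inv}(w)=\#\{(i,j,c):i<j,\ w^j_c>w^i_c\}+\#\{(i,j,c):i\le j,\ w^i_c>w^j_{c+1}\}.$$
This is the LLT polynomial of the reversed tuple, multiplied by one factor $q$ for each minus sign. In particular it is symmetric [HHL, §3].

In Section 5 we construct a rooted tree from $\mathbf X$ by explicit subtraction-free rewriting rules. Each leaf $\ell$ carries an integer $e(\ell)$ and is of one of two kinds.

* A *ribbon leaf* carries a word $\omega$ in $\{+,-,0\}$. Let $\mathrm{Tab}_\lambda(\ell)$ be the set of standard tableaux of shape $\lambda$ in which $i$ is a descent whenever $\omega_i=-$, and is not a descent whenever $\omega_i=+$.
* A *square leaf* carries integers $i,j\ge0$ and compositions $\alpha,\rho$. Let $\mathrm{Tab}_\lambda(\ell)$ be the set of pairs of semistandard tableaux with contents $\alpha,\rho$ and shapes $(\lambda_1-2-i,\lambda_2-2-i)$, $(\lambda'_1-2-j,\lambda'_2-2-j)$. It is empty if a part is negative.

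**Theorem A.** Let $\mathbf X$ have total length $n$, and let $\lambda\vdash n$ satisfy $\lambda_3\le2$. Then
$$\langle G_{\mathbf X},s_\lambda\rangle=\sum_\ell q^{e(\ell)}\,|\mathrm{Tab}_\lambda(\ell)|.$$
Every branch of the tree has length polynomial in $n$ and can be followed in polynomial time.

Now draw $\mu\vdash n$ in French notation, and let $E$ be a set of cells outside the bottom row. Let $\mathbf X(\mu,E)$ have one ribbon per column, listed from right to left. A cell in row $r$ goes to site $n+3-r$. Its entry is $0$ if $r=1$, is $-$ if it lies in $E$, and is $+$ otherwise. Put
$$\mathrm{cc}(E)=\sum_{u\in E}(\mathrm{leg}\,u+1),\qquad a(E)=\sum_{u\in E}(\mathrm{arm}\,u+1).$$
The colored tabloids that correspond in [KM] to fillings with descent set $E$ have cocharge $\mathrm{cc}(E)$. Grouped in this way, (1) becomes the identity
$$\tilde H_\mu=\sum_E t^{\mathrm{cc}(E)}q^{-a(E)}G_{\mathbf X(\mu,E)}$$
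of [HHL, §3]. Theorem A therefore gives the following.

**Theorem B.** For every $\mu$ and every $\lambda\not\supseteq(3,3,3)$ of the same size,
$$\tilde K_{\lambda\mu}(q,t)=\sum_E\ \sum_{\ell\text{ leaf for }\mathbf X(\mu,E)}t^{\mathrm{cc}(E)}\,q^{e(\ell)-a(E)}\,|\mathrm{Tab}_\lambda(\ell)|.$$
In particular, with unary input, the coefficients of these polynomials form a #P function.

Theorem A also applies to unicellular LLT polynomials. By the shuffle theorem [CM], which writes $\nabla e_n$ as a positive sum of vertical-strip LLT polynomials, it applies to $\nabla e_n$ as well.

**Sources of ideas.** We pull one ribbon past the others using the standard cycling symmetry of LLT polynomials. Cycling and commuting rows is used in [T]. Our identities are modelled on quasi-commuting quantum minors [LZ], on skein relations [Mu], and on strings in general position for quantum affine $\mathfrak{sl}_2$ [CP]. No result of those four papers is needed.

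## 2. A twisted trace

For a symmetric function $f$, let $f(x|y)$ be its supersymmetric specialization in even variables $x_1,x_2$ and odd variables $y_1,y_2$. Put $\Pi=\prod_{i,j}(x_i+y_j)$. By [BR], the $s_\lambda(x|y)$ with $\lambda_3\le2$ are linearly independent, the others vanish, and
$$s_\lambda(x|y)=\Pi\, s_{(\lambda_1-2,\lambda_2-2)}(x)\,s_{(\lambda_1'-2,\lambda_2'-2)}(y)\qquad(\lambda_2\ge2\ge\lambda_3).\tag{2}$$

We use the letters $1,2,3,4$, with weights $x_1,x_2,y_1,y_2$. In the super sense, $1,2$ are called *even* and $3,4$ *odd*. Write $a\succ b$ if $a>b$ or $a=b\in\{3,4\}$, and $a\preceq b$ otherwise. Let $\chi$ denote the indicator of a statement.

Define a form $\beta$ on Laurent monomials in variables $z_{c,a}$ ($c$ a site, $a$ a letter), additive in each argument, by
$$\beta(z_{c,a},z_{c,b})=\chi(b\succ a),\qquad \beta(z_{c,a},z_{c+1,b})=\chi(a\succ b).$$
It is zero on all other pairs of variables. Let $\mathcal T$ be the $\mathbb Q(q)$-algebra with these monomials as a basis, in which the product of $m$ and $m'$ is $q^{\beta(m,m')}$ times their commutative product. Products of the $z$'s are always taken in $\mathcal T$.

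Let $\tau$ be the automorphism adding $1$ to every site. Let $\Phi$ be the linear map that replaces each $z_{c,a}$ in a basis monomial by the weight of $a$. For a ribbon on the sites $a,\dots,b$, put
$$[X]=\sum_w z_{a,w_a}\cdots z_{b,w_b},$$
summed over fillings by the four letters, with $\preceq,\succ$ in place of $\le,>$.

**Lemma 1.**

(a) $\Phi(ff')=\Phi(f'\,\tau f)$.

(b) $\Phi(ff')=\Phi(f)\Phi(f')$ if every site of $f'$ exceeds every site of $f$ by at least $2$.

(c) $\Phi([X^1]\cdots[X^k])=G_{(X^1,\dots,X^k)}(x|y)$.

*Proof.* Part (a) follows from $\beta(m,m')=\beta(m',\tau m)$, which is immediate on variables. Part (b) is clear.

For (c), order the positions of a filling by increasing site, and within a site by decreasing ribbon index. Every comparison in the definition of $G$ asks whether an earlier letter exceeds a later one. Standardize by numbering equal even letters in this order and equal odd letters in the reverse order. This turns $\succ$ into $>$. So the left side arises from the fundamental quasisymmetric expansion of $G$ by replacing each fundamental function with its super version. For a symmetric function this replacement gives $G(x|y)$ [HHL, §4]. ∎

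Suppose $Y$ starts just after $X$ ends. Let $X\oplus Y$ and $X\ominus Y$ be the concatenations in which the final zero of $X$ becomes $+$ and $-$. From the definitions,
$$[X][Y]=[X\oplus Y]+[X\ominus Y],\qquad [Y][X]=[X\oplus Y]+q^{-1}[X\ominus Y].\tag{3}$$

Adopt the convention $X_{\mathrm{st}X-1}=0$, and order the entries by $-<0<+$. For ribbons sharing a site, write $U\ge V$ if $U_p\ge V_p$ wherever both are defined. For comparable ribbons with the same start, this agrees with lexicographic order. So pairwise comparable ribbons with the same start are totally ordered. Put
$$\sigma(U,V)=\chi(\mathrm{st}V<\mathrm{st}U),\qquad\delta(U,V)=\chi(\mathrm{end}V>\mathrm{end}U).$$

**Lemma 2.** If $U\ge V$, then $[V][U]=q^{\sigma-\delta}[U][V]$, where $\sigma=\sigma(U,V)$ and $\delta=\delta(U,V)$.

*Proof.* Suppose the ribbons share sites $p$ and $p+1$. If $U_p=+$, cut $V$ between these sites. Otherwise $V_p=-$, and we cut $U$. Both pieces satisfy the same inequality with the uncut ribbon, and their two exponents add up to $\sigma-\delta$. By (3), the cut ribbon is a linear combination of the two products of its pieces. By induction we may therefore assume there is exactly one common site $c$.

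At most one of the ribbons contains $c-1$. It is $U$ with $U_{c-1}=+$, or $V$ with $V_{c-1}=-$. Likewise at most one contains $c+1$, and then $U_c=+$ or $V_c=-$ respectively.

Fix all letters outside site $c$, and fix the multiset $\{s\le t\}$ of letters at $c$. Let $b,b'$ be the letters of $U,V$ at $c$. Say that a neighboring letter *separates* if it compares differently with $s$ and $t$. We record contributions to the exponent in $[V][U]$ minus the exponent in $[U][V]$.

* A left neighbor that is absent or does not separate contributes $\sigma$. A separating one forces $(b,b')=(t,s)$ and contributes $\sigma-1$.
* A right neighbor that is absent or does not separate contributes $-\delta$. A separating one forces $(b,b')=(s,t)$ and contributes $1-\delta$.
* If $s<t$, site $c$ contributes $1$ for $(t,s)$ and $-1$ for $(s,t)$. If $s=t$, it contributes $0$.

If both neighbors separate, there is no filling. If exactly one separates, or if $s=t$, the total is $\sigma-\delta$. In the remaining case the neighbors treat the two arrangements alike, and site $c$ gives the factor $1+q$ in both products. ∎

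## 3. Transfer matrices and minors

Identify the signs $\pm$ with $\pm1$. Define
$$T_p^+=z_{p,1}+z_{p,2},\qquad T_p^-=z_{p,3}+z_{p,4},\qquad u_p=T_p^++T_p^-,$$
$$D_p^+=z_{p-1,2}z_{p,1},\qquad D_p^-=z_{p-1,3}z_{p,4},\qquad \Delta_p^+=q^{-1}D_p^+,\qquad\Delta_p^-=D_p^-,$$
$$M_p^\eta=\begin{pmatrix}T_p^\eta&-\eta\\ \eta D_p^\eta&0\end{pmatrix},\qquad \mathbf r_p=\begin{pmatrix}u_p\\D_p^+-D_p^-\end{pmatrix}.$$
Then $M_p^++M_p^-=\mathbf r_p\,(1,0)$. Direct multiplication gives
$$(M_p^\eta)^{-1}=\begin{pmatrix}0&\eta (D_p^\eta)^{-1}\\-\eta&T_p^\eta(D_p^\eta)^{-1}\end{pmatrix},\qquad M_p^{-\eta}(M_p^\eta)^{-1}=\mathbf r_p\,\bigl(0,\eta(D_p^\eta)^{-1}\bigr)-I.\tag{4}$$

For a word $P$ in $\{+,-\}$, let $PX$ be the ribbon obtained by placing $P$ on the sites just before $X$. Let $M(P)$ and $\Delta(P)$ be the left-to-right products of the $M_p^{P_p}$ and of the $\Delta_p^{P_p}$. For $X$ starting at $c$, put
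$$\mathbf v(X)=\begin{pmatrix}[X]\\T^+_{c-1}[X]-[+X]\end{pmatrix}=\begin{pmatrix}[X]\\ [-X]-T^-_{c-1}[X]\end{pmatrix}.$$
The two forms agree by (3).

**Lemma 3.** $\mathbf v(PX)=M(P)\mathbf v(X)$. For the one-site ribbon at $p$, $\mathbf v=\mathbf r_p$.

*Proof.* A chain $a\preceq b\preceq d$ forces $a$ to be even. For even $a$, the relation $a\succ b$ means $(a,b)=(2,1)$, and $1\preceq d$ always holds. Dually, $a\succ b\succ d$ forces $a$ to be odd. For odd $a$, the relation $a\preceq b$ means $(a,b)=(3,4)$, and $4\succ d$ always holds. Hence
$$[\eta\eta X]=T^\eta_{c-2}[\eta X]-D^\eta_{c-1}[X].\tag{5}$$
This says $\mathbf v(\eta X)=M^\eta_{c-1}\mathbf v(X)$. The same two exceptional pairs give $T^+_{p-1}u_p-[+0]=D_p^+-D_p^-$. ∎

Let $U>V$ both start at $c$, and write $\delta=\delta(U,V)$. For sign words $P,Q$, define
$$m(P,Q)=q^\delta[PV][QU]-[PU][QV],\qquad\Gamma(U,V)=m(+,\emptyset).$$
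We write $m_{U,V}$ when the pair must be specified.

**Lemma 4.** With $\Gamma=\Gamma(U,V)$, the following hold.

(a) $m(P,P)=0$, $\ m(-,\emptyset)=-\Gamma$, $\ m(\emptyset,+)=-q^{-1}\Gamma$, and $m(\emptyset,-)=\Gamma$.

(b) $\Gamma(PU,PV)=\Delta(P)\Gamma$.

(c) If $X>Y>Z$ are pairwise comparable and have the same start, then
$$\mathbf v(X)\Gamma(Y,Z)-q^{\delta(X,Y)}\mathbf v(Y)\Gamma(X,Z)+q^{\delta(X,Z)+\delta(Y,Z)}\mathbf v(Z)\Gamma(X,Y)=0.\tag{6}$$

(d) $\Phi(\Gamma(+0,0))=q^2\Pi$.

*Proof.* (a) The first identity is Lemma 2. The second follows from $m(+,\emptyset)+m(-,\emptyset)=u_{c-1}m(\emptyset,\emptyset)$. Lemma 2 also gives
$$q^\delta[V][+U]=[+U][V],\qquad q^\delta[-V][U]=q[U][-V].$$
Expanding $[U]u_{c-1}[V]$ in two ways by (3), we get
$$m(\emptyset,+)=[+U][V]-[U][+V]=[U][-V]-q^{-1}[-U][V]=q^{-1}m(-,\emptyset).$$
Expanding $[V]u_{c-1}[U]$ in two ways gives $q^\delta[V][-U]=q^\delta[+V][U]+[U][-V]-[+U][V]$. This is the last identity.

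(b) By (5), $m(++,+)=-D^+_{c-1}m(\emptyset,+)=\Delta^+_{c-1}\Gamma$. By (3) and (5), $[{+}{-}X]=T^+_{c-2}[-X]+D^-_{c-1}[X]$. Hence $m({+}{-},-)=D^-_{c-1}m(\emptyset,-)=\Delta^-_{c-1}\Gamma$. Now induct on the length of $P$.

(c) Consider $\sum_\pi\mathrm{sgn}(\pi)q^{\delta(\pi)}[P\pi_1][P\pi_2][Q\pi_3]$, summed over the orderings $\pi$ of $X,Y,Z$. Here $\delta(\pi)$ is the sum of $\delta(A,B)$ over the pairs $A>B$ with $B$ before $A$. Grouping by $\pi_3$ shows that the sum vanishes, because $m(P,P)=0$. Grouping by $\pi_1$ gives (6) with $[P\,\cdot\,]$ in place of $\mathbf v(\cdot)$ and $m(P,Q)$ in place of $\Gamma$. Take $(P,Q)=(+,\emptyset)$ and $(\emptyset,+)$, and use (a). These two identities give both coordinates of (6).

(d) Listing the six and the four standard fillings shows that the two terms of $\Gamma(+0,0)$ have $G=s_4+qs_{31}+q^2s_{22}$ and $G=s_4+qs_{31}$. Apply Lemma 1(c) and (2). ∎

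### Forks

For $c\ge4$, put $\Sigma_c=\Delta_1^+\cdots\Delta_{c-1}^+$. For every letter $a$, the definition of $\beta$ gives
$$z_{c-1,a}\Sigma_c=q^{-1}\Sigma_cz_{c-1,a},\qquad z_{p,a}\Sigma_c=\Sigma_cz_{p,a}\quad(p\ge c).\tag{7}$$
For $U>V$ starting at $c$, the *fork at $c$* with *prongs* $U,V$ is
$$\gamma(U,V)=\Sigma_c\Gamma(U,V)=\Gamma(+^{c-1}U,+^{c-1}V).$$
We write $\gamma\{U,V\}$ when we do not specify which prong is larger.

Identity (6) also holds with $\gamma$ in place of $\Gamma$: apply it to the ribbons prefixed by $+^{c-1}$ and cancel the invertible matrix $M(+^{c-1})$. If $U,V$ start at $c+1$, then Lemma 4(b) and (7) give
$$\gamma(\eta U,\eta V)=\Delta_c^\eta(\Delta_c^+)^{-1}\gamma(U,V).\tag{8}$$

Let $\mathcal L_c$ be the subalgebra generated by all $z_{p,a}^{\pm1}$ with $2\le p\le c-2$, together with $z_{1,2}^{\pm1}$, $z_{c-1,1}^{\pm1}$, $z_{c-1,4}^{\pm1}$ and $u_{c-1}$. Then $\mathcal L_c\subset\mathcal L_{c+1}$. The algebra $\mathcal L_c$ contains $(\Delta_2^+)^{\pm1}$. For $3\le p\le c-1$ it contains $(\Delta_p^\eta)^{\pm1}$ and the entries of $\mathbf r_p$. For $3\le p\le c-2$ it contains the entries of $(M_p^\eta)^{\pm1}$.

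**Lemma 5.** Let $\gamma=\gamma(U,V)$ be a fork at $c$.

(a) $\gamma$ commutes with $\mathcal L_c$, and $\Delta_1^+\gamma=q\gamma\Delta_1^+$.

(b) Let $Z$ start at $c$, and suppose $Z\le U,V$ or $Z\ge U,V$. Put $\kappa=-\delta(U,Z)-\delta(V,Z)$ in the first case and $\kappa=\delta(Z,U)+\delta(Z,V)-1$ in the second. Then $f\gamma=q^\kappa\gamma f$ for $f=[Z],[+Z],[-Z]$.

(c) If $f$ involves only sites $\le c-3$, then $\Phi(f\gamma)=q\,\Phi(f\Sigma_c)\,\Phi(\Gamma(U,V))$.

*Proof.* (a) In $\Gamma(U,V)$, the letter at site $c-1$ cannot be $4$. The terms in which it is $1$ sum to $z_{c-1,1}m(\emptyset,\emptyset)=0$. So in any monomial $w$ of $\gamma$, the multisets $w_p$ of letters at the sites $p$ satisfy
$$w_0=\{2\},\qquad w_1=\dots=w_{c-2}=\{1,2\},\qquad w_{c-1}=\{1,2\}\text{ or }\{1,3\},\qquad |w_c|=2.$$
The difference $\beta(z_{p,a},w)-\beta(w,z_{p,a})$ equals
$$\sum_{b\in w_p}\chi(b\succ a)-\sum_{b\in w_{p-1}}\chi(b\succ a)+\sum_{b\in w_{p+1}}\chi(a\succ b)-\sum_{b\in w_p}\chi(a\succ b).$$
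Since $\chi(a\succ2)=\chi(a\succ3)$, this vanishes for $2\le p\le c-2$. It also vanishes for $(p,a)=(1,1),(1,2),(c-1,1),(c-1,4)$, and it equals $1$ for $(0,2)$. Finally, by Lemma 2, $u_{c-1}$ commutes with each of the four ribbons in $\Gamma(+^{c-1}U,+^{c-1}V)$.

(b) In the first case, apply Lemma 2 to those four ribbons.

In the second case, Lemma 2 and $\Gamma=-m(-,\emptyset)$ give $[Z]\Gamma=q^\kappa\Gamma[Z]$. By (3), $\Gamma$ is a linear combination of products of $u_{c-1},[U],[V]$ in various orders. So Lemma 2 gives $[+Z]\Gamma=q^{\kappa+1}\Gamma[+Z]$. Now (7) proves the claim for $[Z]$ and $[+Z]$. For the third element use $[-Z]=u_{c-1}[Z]-[+Z]$ and (a).

(c) Pair any monomial of $f\Sigma_c$ with any monomial of $\Gamma$. If the latter has the letter $s\in\{2,3\}$ at site $c-1$, the value of $\beta$ is $\chi(2\succ s)+\chi(s\succ1)=1$. ∎

## 4. Positive elements

Let $g^+_{a,b}=\sum z_{a,w_a}\cdots z_{b,w_b}$, summed over weakly increasing words in $\{1,2\}$. Let $g^-_{a,b}$ be the same sum over weakly decreasing words in $\{3,4\}$. Set $g^\eta_{a,a-1}=1$ and $g^\eta_{a,a-2}=0$.

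The *atoms* are the *rows* $g^\eta_{a,b}$ and the elements $(D_p^\eta)^{\pm1}$. An element is *positive* if it is given as a sum of products of atoms, each multiplied by a power of $q$. The proofs below specify these sums.

Join each site $p\ge3$ to $p+1$ by two edges, with signs $+$ and $-$. For a walk $\pi$, let $M(\pi)$ be the ordered product of $M_p^\eta$ for forward steps and $(M_p^\eta)^{-1}$ for backward steps. A walk is *reduced* if it never immediately retraces an edge.

A *run* is a maximal block of steps of one sign. In a reduced walk, each run is entirely forward or entirely backward. Let $\mathrm{bk}(\pi)$ be the number of backward runs.

**Lemma 6.** Let $\pi$ be reduced.

(a) $(-1)^{\mathrm{bk}(\pi)}M(\pi)_{11}$ is positive. If the last step has sign $\eta$, then $-\eta(-1)^{\mathrm{bk}(\pi)}M(\pi)_{12}$ is positive.

(b) Suppose $\pi$ ends at $p$, and is empty or begins with a forward step. Then
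$$J(\pi)=(-1)^{\mathrm{bk}(\pi)}(1,0)\,M(\pi)\,\mathbf r_p$$
is positive.

*Proof.* (a) Fix a sign and omit it from the notation. Put
$$\tilde g_{a,b}=\sum_w(z_{b,w_b}D_b^{-1})\cdots(z_{a,w_a}D_a^{-1}),$$
with the same words and the same conventions as for $g_{a,b}$. Reordering the factors gives $\tilde g_{a,b}=q^k g_{a,b}D_b^{-1}\cdots D_a^{-1}$ for $b\ge a$. Here $k=b-a$ for the sign $+$, and $k=-\chi(b>a)$ for the sign $-$. So $\tilde g_{a,b}$ is positive.

The words in question are those avoiding one consecutive pair, $21$ or $34$. At sites $p,p+1$, this pair contributes $D_{p+1}$ to a product of the first kind and $D_p^{-1}$ to a product of the second kind. Hence
$$g_{a,b+1}=g_{a,b}T_{b+1}-g_{a,b-1}D_{b+1},\qquad \tilde g_{a-1,b}=\tilde g_{a,b}T_{a-1}D_{a-1}^{-1}-\tilde g_{a+1,b}D_{a-1}^{-1}.$$
Put $\Theta=\mathrm{diag}(1,-1)$ and
$$F=\begin{pmatrix}g_{a,b}&g_{a,b-1}\\D_ag_{a+1,b}&D_ag_{a+1,b-1}\end{pmatrix},\qquad B=\begin{pmatrix}D_b^{-1}\tilde g_{a+1,b-1}&D_b^{-1}\tilde g_{a,b-1}\\ \tilde g_{a+1,b}&\tilde g_{a,b}\end{pmatrix}.$$
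By induction from these recurrences, $M_a\cdots M_b$ and its inverse are $F\Theta$ and $-B\Theta$ for the sign $+$. They are $\Theta F$ and $-\Theta B$ for the sign $-$.

The signs of successive runs alternate, so all interior factors $\Theta$ cancel. Thus each element in (a) is an entry of a product of matrices $F$ and $B$, with one matrix for each run.

(b) Suppose first that the last run is not a single backward step. Substitute $\mathbf r_p=(M_p^++M_p^-)(1,0)^{\mathsf T}$. After reduction, both extended walks have $\mathrm{bk}(\pi)$ backward runs, so (a) applies.

Now suppose the last run is a single backward step of sign $\eta$. By (4),
$$(M_p^\eta)^{-1}\mathbf r_p=-(M_p^{-\eta})^{-1}\mathbf r_p\,(D_p^\eta)^{-1}D_p^{-\eta}.$$
When its sign is changed, the last step either joins the preceding backward run or cancels the preceding forward step. So $J(\pi)=J(\pi')(D_p^\eta)^{-1}D_p^{-\eta}$ with $\mathrm{bk}(\pi')=\mathrm{bk}(\pi)-1$. Induct on $\mathrm{bk}$. ∎

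We regard a ribbon $X$ as a forward walk from $\mathrm{st}X$ to $\mathrm{end}X$. By Lemma 3, $[X]=J(X)$, so ribbons are positive.

**Lemma 7.** Let $U>V$ start at $d$. Let $P,Q$ be sign words on sites $\ge3$ with $P_{d-1}\ne Q_{d-1}$, where an empty word has last entry $0$. Let $\epsilon$ be the sign of $P_{d-1}-Q_{d-1}$, and put
$$C(P,Q)=-\epsilon\,\bigl(M(P)M(Q)^{-1}\bigr)_{12}.$$
Then $C(P,Q)$ is a positive element of $\mathcal L_d$, and
$$m(P,Q)=\epsilon\,C(P,Q)\,\Delta(Q)\,\Gamma(U,V).$$

*Proof.* Let $\mathbf n=q^\delta\mathbf v(V)[QU]-\mathbf v(U)[QV]$. Lemmas 3 and 4 give $M(Q)\mathbf n=(0,-\Delta(Q)\Gamma(U,V))^{\mathsf T}$. The first entry of $M(P)\mathbf n$ is $m(P,Q)$. This proves the identity.

If $Q$ has $k$ runs, the reduced walk $PQ^{-1}$ has $k$ backward runs and last sign $(-1)^k\epsilon$. So Lemma 6(a) gives positivity.

For membership in $\mathcal L_d$, only the factors with index $d-1$ need attention. If both words are nonempty, use the second formula in (4). If $P$ is empty, only the first row of $(M_{d-1}^\eta)^{-1}$ occurs. If $Q$ is empty, only the second column of $M_{d-1}^\eta$ occurs. All these entries lie in $\mathcal L_d$. ∎

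**Lemma 8.** Let $U>V$ start at $c$, with $U_c\ne V_c$. Let $\bar U,\bar V$ be their sign words reversed, without the zeros. Then
$$\Phi(\Gamma(U,V))=q^{\delta(U,V)}\,\Phi\bigl(C(\bar U,\bar V)\,\Delta(\bar V)\,\Gamma(+0,0)\bigr).\tag{9}$$
Here $+0$ and $0$ start at the least site $d$ for which the prefixes $\bar U,\bar V$ lie on sites $\ge3$.

*Proof.* Reflect the sites, reverse the tuple, and reverse a finite ordinary alphabet. This preserves the signs between adjacent sites and preserves $\mathrm{inv}$. Since $G$ is symmetric, it is unchanged. Therefore
$$\Phi(\Gamma(U,V))=\Phi\bigl(q^{\delta(U,V)}[\bar U0][\bar V{+}0]-[\bar V0][\bar U{+}0]\bigr).$$
Lemma 2 gives $[\bar V0][\bar U{+}0]=q^{\delta(U,V)}[\bar U{+}0][\bar V0]$. So the argument of $\Phi$ is $q^{\delta(U,V)}m_{+0,\,0}(\bar U,\bar V)$. Apply Lemma 7, where $\epsilon=+$. ∎

## 5. The tree

Translate $\mathbf X$ so that its first site is $3$, and shrink each gap of unoccupied sites to a single site. This does not change $G_{\mathbf X}$. The root is the expression $\Phi([X^1]\cdots[X^k])$.

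Each rule below writes the expression at a node as a sum of expressions whose coefficients are powers of $q$. These summands are its children.

### Stage 1: moving a ribbon

The current expression is $\Phi$ of a product of ribbons, multiplied by factors already set aside.

To *start*, take the first ribbon with maximal starting site. Use Lemma 1(a) to move it, together with all factors before it, to the end of the product. Call the resulting last ribbon the *mover*. It now starts strictly later than every other ribbon.

Let $Y$ be the mover and $X$ the factor immediately before it.

**1a.** If $\mathrm{end}X<\mathrm{st}Y-1$, they commute. If they share a site and are comparable, they commute up to the power of $q$ in Lemma 2. In either case, exchange them.

**1b.** If $\mathrm{end}X=\mathrm{st}Y-1$, apply the first identity in (3). Start again in each child.

**1c.** Otherwise they share a site and are incomparable. Write $X|_d$ for the suffix of $X$ starting at $d$. Take the least $d\ge\mathrm{st}Y$ for which $X|_d$ and $Y|_d$ are comparable. It exists, because the last common site has this property.

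Write $X=P\,X|_d$ and $Y=Q\,Y|_d$. By minimality, $X_{d-1}-Y_{d-1}$ has a nonzero sign $\epsilon$, and the two suffixes are strictly ordered the opposite way. Call the suffixes $U>V$. With $\delta=\delta(U,V)$, Lemma 7 gives
$$[X][Y]=q^{-\epsilon\delta}\,[P\,Y|_d]\,[Q\,X|_d]+q^{-\delta\chi(\epsilon=+)}\,C(P,Q)\Delta(Q)\Sigma_d^{-1}\,\gamma(U,V).\tag{10}$$
In the first child, the mover is $Q\,X|_d$. The new pair is comparable or has a smaller $d$. The second child goes to Stage 2.

When the mover reaches the front, send it to the end by Lemma 1(a). This shifts it by one site and completes a *round*. If all other ribbons now end before $\mathrm{st}Y-1$, set $\Phi([Y])$ aside by Lemma 1(b) and start again.

Between two starts, the other ribbons keep their starting sites, and the total length is constant. So there are at most $n+1$ rounds between starts. Each new start has fewer ribbons. Stage 1 therefore takes polynomially many steps.

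If all ribbons get set aside, say $Y^1,\dots,Y^r$, the node equals
$$q^{e}\,(s_{Y^1}\cdots s_{Y^r})(x|y),\tag{11}$$
where $s_Y$ is the ribbon Schur function. The exponent $e$ includes one for each minus sign. This node is a ribbon leaf, with $e(\ell)=e$ and $\omega$ the juxtaposition of the words $Y^1,\dots,Y^r$.

### Stage 2: moving a fork

A *$c$-strand* is an element $J(\pi)$ as in Lemma 6(b), such that $\pi$ starts before $c$ and every backward step starts at a site $\le c$.

In this stage the product contains one fork $\gamma(U,V)$, at some site $c$. Every other factor is a $c$-strand, a positive element of $\mathcal L_c$, or $(\Delta_1^+)^{-1}$. This holds for the second child in (10), and it remains true when $c$ increases.

Whenever $U_c=V_c$, apply (8), which increases $c$. So we may assume $U_c>V_c$.

By Lemma 5(a), the fork can be exchanged with any preceding factor that is not a strand. Consider a preceding strand $J(\pi)$. Once $\pi$ passes beyond $c$, it never returns. Each return from $c$ to $c-1$ contributes a matrix $M_{c-1}^{-\eta}(M_{c-1}^\eta)^{-1}$, whose entries lie in $\mathcal L_c$ by (4). So if $\pi$ ends before $c$, then $J(\pi)\in\mathcal L_c$, and we exchange the two factors.

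Otherwise $\pi=\pi_0Z$, where $Z$ is a ribbon starting at $c$ and $\pi_0$ ends with a forward step, of sign $\eta$ say. Then $J(\pi)=\mathbf L\,\mathbf v(\eta Z)$ for a row vector $\mathbf L$ over $\mathcal L_c$. There are three cases.

**2a. $Z\le U,V$ or $Z\ge U,V$.** The entries of $\mathbf v(\eta Z)$ are $[\eta Z]$ and $\eta D^\eta_{c-1}[Z]$. Lemma 5 gives $J(\pi)\gamma=q^\kappa\gamma J(\pi)$. Exchange the factors.

**2b. $U>Z>V$.** By (6),
$$J(\pi_0Z)\gamma(U,V)=q^{-\delta(U,Z)}\Bigl(J(\pi_0U)\gamma(Z,V)+q^{\delta(U,V)+\delta(Z,V)}J(\pi_0V)\gamma(U,Z)\Bigr).$$
In both children, the final ribbon of the strand lies on one side of both prongs. So, after any applications of (8), the fork passes this strand without further branching.

**2c. $Z$ is incomparable with a prong.** Take the least $d>c$ such that those of $Z|_d,U|_d,V|_d$ which exist are pairwise comparable. Then $Z|_{d-1}$ is incomparable with $R|_{d-1}$ for some prong $R$. Necessarily $Z_{d-1}=\epsilon$ and $R_{d-1}=-\epsilon$ for a sign $\epsilon$. If both prongs qualify, take $R=V$ when $\epsilon=+$ and $R=U$ when $\epsilon=-$.

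Let $S$ be the other prong, and write
$$Z=P\,Z|_d,\qquad R=Q\,R|_d,\qquad Z'=P\,R|_d,\qquad R'=Q\,Z|_d.$$

*Claim.* The ribbons $R,R',S$ are distinct and pairwise comparable, and $R'$ lies on the same side of $S$ as $R$ does.

By symmetry assume $\epsilon=+$. Then $Z|_d<R|_d$, so $R'<R$. The ribbons $R$ and $R'$ agree before $d$, and both differ from $S$ at $c$. It remains to compare $Z|_d$ with $S|_d$ when the latter exists. If $R=V$, then $Z|_d<V|_d\le U|_d$. If $R=U$, then $V_{d-1}=-$ and $V$ does not qualify, so $Z|_d\ge V|_d$. This proves the claim.

Solve (6) for this triple to obtain
$$\mathbf v(R')\gamma(U,V)=q^{k_1}\mathbf v(R)\gamma\{R',S\}+\theta\,q^{k_2}\mathbf v(S)\gamma\{R,R'\}.$$
The integers $k_1,k_2$ are read off from (6). The sign $\theta$ is $+1$ if $R'$ is the middle ribbon and $-1$ if $R$ is.

Since $U_c>V_c$ and $R_c\neq0$, we have $R_c=+$ if $R=U$ and $R_c=-$ if $R=V$. Therefore
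$$\theta=\epsilon R_c=-R_{d-1}R_c=(-1)^{\text{number of runs of }Q}.$$
Multiply on the left by $(-1)^{\mathrm{bk}(\pi_0)}(1,0)M(\pi_0)M(P)M(Q)^{-1}$. The sign $\theta$ is exactly the sign required by the new backward runs, so
$$J(\pi_0Z)\gamma(U,V)=q^{k_1}J(\pi_0Z')\gamma\{R',S\}+q^{k_2}J(\pi_0PQ^{-1}S)\gamma\{R,R'\}.\tag{12}$$
The walk $\pi_0PQ^{-1}S$ is reduced, because $Z_{d-1}\ne R_{d-1}$ and $R_c\ne S_c$.

In the second child, the prongs have the common prefix $Q$. So (8) moves the fork to a site $c'\ge d$, and the new walk gives a $c'$-strand. By the claim, the fork then passes this strand without branching.

In the first child, the suffixes at $d$ have only been permuted, so $d$ does not increase. While $d$ stays fixed, the suffix belonging to the strand moves strictly monotonically through at most three suffixes. So $d$ decreases after at most two such steps, and we eventually reach case 2a or 2b.

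When the fork reaches the front, send it to the end using Lemma 1(a) and
$$\tau\gamma(U,V)=(\Delta_1^+)^{-1}\gamma(\tau U,\tau V).$$
If all other factors now involve only sites $\le c-3$, stop. Otherwise begin another round.

*Termination.* Let $N=\sum\max(0,p-c+1)$, summed over the final sites $p$ of all strands and both prongs. Initially $N\le n$. Rules 2b and 2c permute these final sites, and (8) decreases $N$. A shift leaves the contribution of the prongs unchanged, and decreases $N$ if some strand ends at a site $\ge c$. Once no strand does, all other factors involve only sites $\le c-1$, and two more rounds suffice. So there are $O(n)$ rounds, each of polynomial length.

On stopping, apply Lemma 5(c) to split off $\Phi(\Gamma(U,V))$, and rewrite this factor by (9). Substitute $\Gamma(+0,0)=\Sigma_d^{-1}\gamma(+0,0)$ and run the rounds above once more, on this factor alone. It has no strands, so there is no branching, and Lemma 5(c) now splits off $\Phi(\Gamma(+0,0))=q^2\Pi$.

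The node has become $\Pi$ times a power of $q$ times several factors $\Phi(f)$, where each $f$ is a product of positive elements. These factors include the ribbons set aside in Stage 1.

### Stage 3: moving rows

Expand every positive element as in Section 4, discarding zero terms. A term is specified by polynomially many binary choices. These are the matrix indices between consecutive runs, and one choice in Lemma 6(b) for each strand.

It remains to evaluate $\Phi(A)$ for a product $A$ of atoms. For a list $I$ of intervals, let $W_I(x;q)$ be $\Phi$ of the product of the corresponding rows $g^+$. It is symmetric in $x_1,x_2$, being an LLT polynomial in two variables.

The values of $\beta$ between $D_p^\eta$ and $z_{c,a}$, in either order, depend on $a$ only through whether it is even or odd. Values between an even and an odd letter do not depend on which even and odd letters they are. On odd letters, the relabelling $4\mapsto1$, $3\mapsto2$ turns $\chi(a\succ b)$ into its complement. Consequently
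$$\Phi(A)=q^{k}(x_1x_2)^i(y_1y_2)^j\,W_I(x;q)\,W_{I'}(y;q^{-1}).\tag{13}$$
Here $I$ and $I'$ list the intervals of the rows $g^+$ and $g^-$ of $A$. The integers $i,j$ are the total exponents of the $D^+$ and $D^-$. The power $q^k$ is read off from the single term in which every row is filled entirely with $1$'s or entirely with $4$'s.

**Lemma 9.** For $a<b\le c+1\le d$ and lists of intervals $I_1,I_2$,
$$W_{I_1,[a,c],[b,d],I_2}=W_{I_1,[b,c],[a,d],I_2}+q^{\nu}(qx_1x_2)^{c-b+2}\,W_{I_1,[a,b-2],[c+2,d],I_2}.$$
Empty intervals are omitted, and
$$\nu=\sum_{H\in I_1}|H\cap[b-1,c]|+\sum_{H\in I_2}|H\cap[b,c+1]|.$$

*Proof.* Set the odd variables to zero, which is a homomorphism on the polynomial subalgebra of $\mathcal T$. Ribbons without minus signs become rows $g^+$; we drop the superscripts $+$. By Lemma 2, nested rows commute. We claim that
$$g_{a,c}g_{b,d}=g_{b,c}g_{a,d}+q\,g_{a,b-2}\,\Delta_b\cdots\Delta_{c+1}\,g_{c+2,d}.$$
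For $b=c+1$ this is (3). For $b\le c$, Lemmas 7 and 4(b) give
$$g_{a,c}g_{b,d}-g_{a,d}g_{b,c}=g_{a,b-2}\,\Delta_b\cdots\Delta_{c-1}\,(g_{c-1,c}g_{c,d}-g_{c-1,d}T_c).$$
Substitute $g_{c-1,p}=T_{c-1}g_{c,p}-D_cg_{c+1,p}$ for $p=c$ and $p=d$. The last bracket becomes $D_c(g_{c+1,d}T_c-g_{c,d})$. By (3), this equals $q\Delta_c\Delta_{c+1}g_{c+2,d}$, which proves the claim.

For an even letter $s$, we have $\beta(z_{r,s},\Delta_p)=\chi(r=p-1)$ and $\beta(\Delta_p,z_{r,s})=\chi(r=p)$. So deleting $\Delta_b\cdots\Delta_{c+1}$ inside $\Phi$ produces the factor $q^{\nu+c-b+1}(x_1x_2)^{c-b+2}$. ∎

Evaluate each $W$ by choosing and cycling a mover as in Stage 1. Let the mover be $[b,d]$ and the preceding row be $[a,c]$, so that $a<b$.

* If $c<b-1$ or $d\le c$, the rows commute. Exchange them.
* Otherwise apply Lemma 9. In the first child, continue with the mover $[b,c]$, or start again if it is empty. In the second child, start again.
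* A mover of length $r$ that has separated from the other rows is set aside as the complete symmetric polynomial $h_r(x_1,x_2)$. Then start again.

Each new start decreases the number of rows plus their total length. As in Stage 1, there are polynomially many steps between starts. Treat the $y$-factors in the same way, with $q^{-1}$ in place of $q$.

Every branch ends in an expression
$$q^{e}\,\Pi\,(x_1x_2)^i(y_1y_2)^j\,h_\alpha(x)\,h_\rho(y).\tag{14}$$
This is a square leaf, with $e(\ell)=e$ and data $i,j,\alpha,\rho$.

## 6. Proof of Theorem A

Every rule is an identity, and every branch terminates. By Lemma 1(c), $G_{\mathbf X}(x|y)$ is the sum of the leaves (11) and (14).

We first check that $i,j\ge0$ in (14). The square leaves sum to $\Pi F$ for some Laurent polynomial $F$, and $\Pi F$ is a polynomial in $x,y$. No variable divides $\Pi$, so $F$ is a polynomial in $x,y$. All terms contributing to $F$ have nonnegative coefficients, so there is no cancellation. Since $h_\alpha(x)h_\rho(y)$ contains a monomial in $x_1,y_1$ alone, every square leaf has $i,j\ge0$.

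The coefficient of $s_\lambda$ in a ribbon Schur function counts the standard tableaux of shape $\lambda$ with the corresponding descent set [G]. A product of ribbon Schur functions is the sum over all choices of signs at the junctions. So a ribbon leaf equals
$$q^{e(\ell)}\sum_{\lambda_3\le2}|\mathrm{Tab}_\lambda(\ell)|\,s_\lambda(x|y).$$

The same formula holds for a square leaf. Indeed, the coefficient of $s_{(a,b)}$ in $h_\alpha$ counts semistandard tableaux of shape $(a,b)$ and content $\alpha$. Also $(x_1x_2)^is_{(a,b)}(x)=s_{(a+i,b+i)}(x)$, and likewise in $y$. Now apply (2).

Summing over the leaves and using the linear independence of the $s_\lambda(x|y)$ with $\lambda_3\le2$ proves the formula.

Each stage takes polynomially many steps on words, walks and lists of polynomial size. Its exponents are computed from the displayed formulas or by evaluating $\beta$ on individual monomials. So a branch, its exponent, and an element of $\mathrm{Tab}_\lambda(\ell)$ can be checked in polynomial time. This completes the proofs of Theorems A and B. ∎

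**Example.** For $\mu=(4)$, the root is $\Phi(u_3^4)$. Stage 1 produces eight ribbon leaves, whose sum is
$$s_4+(q+q^2+q^3)s_{31}+(q^3+q^4+q^5)s_{211}+q^6s_{1111}.$$
It also produces two fork nodes, equal to $\Phi(\Gamma(+0,0))$ and $q\,\Phi(\Gamma(0,-0))$. The first is $q^2\Pi$. For the second, $\delta=1$ and $C(\emptyset,-)\Delta(-)=1$, so (9) gives $q^4\Pi$. Thus $\tilde K_{(2,2),(4)}=q^2+q^4$, the known value. Simply restricting the inversion statistic to the Yamanouchi words $2121$ and $2211$ would give the incorrect answer $q^3+q^4$.
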